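\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newenvironment{proof}{\par\smallbreak{\sl Proof.~}}{\unskip\nobreak\hfill$\Box$\par\medbreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Fredholm Criteria and Smooth Dependence for Linear Time-Periodic Hyperbolic Systems with Arbitrary Coupling}
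\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-periodic solutions of $n\times n$ hyperbolic systems
$$
\pa_tu_j+a_j\pa_xu_j+\sum_{k=1}^nb_{jk}u_k=f_j,\quad x\in(0,1),
$$
with reflection boundary conditions. For bounded measurable coefficients that do not depend on time we give a necessary and sufficient condition for the Fredholm property. No relation between the speeds $a_j$ and the couplings $b_{jk}$ is assumed. We find the optimal condition on $|b_{jk}|$ under which a coupling can be disregarded, and we extend the criterion to time-dependent couplings and reflections. The index is zero in all these cases.

If the speeds depend on time, the index can be nonzero. This happens for systems with analytic coefficients and also for strictly hyperbolic systems. Finally, we characterize the time-independent data near which the solution depends smoothly on all coefficients, and we determine the exact loss of derivatives.
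\end{abstract}

\section{Introduction}\label{sec:intr}

\subsection{Problem and main results}

We consider first order hyperbolic systems in one space variable,
\begin{equation}\label{pde}
\pa_tu_j+a_j(x,t)\pa_xu_j+\sum_{k=1}^nb_{jk}(x,t)u_k=f_j(x,t),\quad j=1,\ldots,n,\; x\in(0,1),
\end{equation}
subject to the periodicity conditions
\begin{equation}\label{per}
u_j(x,t+2\pi)=u_j(x,t),\quad j=1,\ldots,n,
\end{equation}
and the reflection conditions
\begin{equation}\label{bc}
\begin{aligned}
u_j(0,t)&=\sum_{k=m+1}^nr^0_{jk}(t)u_k(0,t), && j=1,\ldots,m,\\
u_j(1,t)&=\sum_{k=1}^mr^1_{jk}(t)u_k(1,t), && j=m+1,\ldots,n,
\end{aligned}
\end{equation}
where $1\le m<n$. Put $\T:=\R/2\pi\Z$ and $\Pi:=(0,1)\times\T$. Our standing assumption is that the coefficients are real and
\begin{equation}\label{ass}
a_j,\;1/a_j,\;\pa_ta_j,\;b_{jk}\in L^\infty(\Pi),\qquad r^0_{jk},\;r^1_{jk}\in L^\infty(\T).
\end{equation}
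The data are called {\it autonomous} if the coefficients do not depend on $t$.

The Fredholm theorem of Kmit and Recke \cite[Theorem 1.2]{KR12} for autonomous data has two hypotheses. One is a non-resonance condition, \eqref{cond} below. The other is the structural condition
\begin{equation}\label{struct}
a_kb_{jk}=c_{jk}(a_j-a_k)\;\mbox{ with }\;c_{jk}\in BV(0,1)\;\mbox{ for all } j\ne k.
\end{equation}
In informal terms, we prove the following.

\medskip
(I) For autonomous data both hypotheses can be replaced by a single condition, which is necessary and sufficient. It involves $b_{jk}$ only at points where $a_j=a_k$.

\medskip
(II) A criterion of the same kind holds when $b_{jk}$ and the reflection coefficients depend on $t$, and the index is still zero. When the speeds depend on $t$, every index occurs.

\medskip
(III) A stronger form of the condition in (I), together with uniqueness, is necessary and sufficient for smooth dependence of the solution on the data.

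\medskip
For precise statements we need some notation. We write $a:=\diag(a_j)$, $b:=[b_{jk}]$, $b^0:=\diag(b_{jj})$, $r:=(r^0,r^1)$, and
$$
\la:=a^{-1}=\diag(\la_j),\qquad q:=a^{-1}b.
$$
Vectors are identified with diagonal matrices where convenient. The conditions \eqref{bc} read $M_0u(0,t)+M_1u(1,t)=0$ with
$$
M_0:=\begin{pmatrix}I&-r^0\\0&0\end{pmatrix},\qquad M_1:=\begin{pmatrix}0&0\\-r^1&I\end{pmatrix}.
$$
The {\it resonant part} $b^\sharp$ of $b$ is defined by
$$
b^\sharp_{jk}:=b_{jk}\one_{E_{jk}},\qquad E_{jk}:=\{a_j=a_k\},
$$
and $q^\sharp:=a^{-1}b^\sharp$. Condition \eqref{struct} implies $b^\sharp=b^0$.

The characteristics $\tau_j(x,t)$ are the solutions of $\pa_x\tau_j=\la_j(x,\tau_j)$, $\tau_j(0,t)=t$. The expression $\pa_tu_j+a_j\pa_xu_j$ is understood as $a_j$ times the weak $x$-derivative of $u_j$ along them. If $a$ does not depend on $t$, then $\tau_j=t+\al_j(x)$ with $\al_j(x):=\int_0^x\la_j\,dy$. For $\ga\ge0$ let
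\begin{align*}
W^\ga&:=L^2\left((0,1);H^\ga(\T;\C^n)\right),\\
V^\ga&:=\{u\in W^\ga:\ \pa_tu+a\pa_xu\in W^\ga,\ u \mbox{ satisfies \eqref{bc}}\},
\end{align*}
the latter with the graph norm. For autonomous data and $\ga\ge1$ these are the complexifications of the spaces in \cite{KR12}. For nonautonomous data we always take $\ga=0$. The problem \eqref{pde}--\eqref{bc} is represented by the bounded operator
$$
\A=\A(a,b,r):V^\ga\to W^\ga,\qquad \A u:=\pa_tu+a\pa_xu+bu.
$$

For autonomous data and $s\in\Z$ let $\Phi_s(x)=\Phi_s(x;a,b)$ be the matrix solution of
$$
\Phi_s'=-(is\la+q)\Phi_s,\qquad \Phi_s(0)=I,
$$
and set
$$
\Delta_s(a,b,r):=\det\left(M_0+M_1\Phi_s(1;a,b)\right).
$$
Further, let $\U^n:=\{z\in\C^n:|z_1|=\dots=|z_n|=1\}$, $z_s:=e^{-is\al(1)}\in\U^n$, $\beta_j:=\int_0^1q_{jj}\,dx$, and
\begin{gather*}
R(z):=\left[\sum_{l=1}^m\frac{z_l}{z_j}\,e^{\beta_j-\beta_l}r^1_{jl}r^0_{lk}\right]_{j,k=m+1}^n,\\
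\Gamma:=\left\{z\in\U^n:\ z_1^{p_1}\cdots z_n^{p_n}=1\mbox{ for all } p\in\Z^n\mbox{ with } p\cdot\al(1)\in2\pi\Z\right\}.
\end{gather*}
The adjoint problem is
\begin{equation}\label{adj}
\begin{gathered}
-\pa_tu-\pa_xw+b^Tu=0,\qquad w:=au,\\
w_j(0,t)=-\sum_{k\le m}r^0_{kj}w_k(0,t)\;\;(j>m),\qquad w_j(1,t)=-\sum_{k>m}r^1_{kj}w_k(1,t)\;\;(j\le m).
\end{gathered}
\end{equation}
Its solutions are the $u\in W^0$ such that every Fourier coefficient of $w$ lies in $H^1(0,1)$ and satisfies the corresponding ordinary differential equation and boundary conditions.

Our main result is the following criterion.

\begin{thm}\label{thm:aut}
Let the data be autonomous and $\ga\ge0$.

(i) The operator $\A(a,b,r):V^\ga\to W^\ga$ is Fredholm if and only if
\begin{equation}\label{crit}
\liminf_{|s|\to\infty}|\Delta_s(a,b^\sharp,r)|>0.
\end{equation}
If \eqref{crit} fails, it is not even semi-Fredholm.

(ii) Suppose \eqref{crit}. Then $\ind\A=0$. The kernel of $\A$ and the solution space of \eqref{adj} have the same dimension, consist of trigonometric polynomials in $t$, and do not depend on $\ga$. The image of $\A$ consists of all $f\in W^\ga$ that are $L^2$-orthogonal to the solutions of \eqref{adj}.

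(iii) If $b^\sharp=b^0$, then \eqref{crit} is equivalent to
\begin{equation}\label{cond}
\inf_{s\in\Z}|\det(I-R(z_s))|>0,
\end{equation}
and also to the condition that $\det(I-R(z))\ne0$ for all $z\in\Gamma$.
\end{thm}

The second result identifies the right substitute for \eqref{struct}, and it allows all coefficients to depend on $t$. Define $\psi_{jk}(x,t)$ by $\tau_k(x,\psi_{jk}(x,t))=\tau_j(x,t)$. We call $w\in L^\infty(\Pi)$ {\it $(j,k)$-negligible} if the operator
\begin{equation}\label{K}
v\mapsto\int_0^1|w(x,\tau_j(x,\cdot))|\,v(\psi_{jk}(x,\cdot))\,dx
\end{equation}
is compact on $L^2(\T)$.

\begin{thm}\label{thm:neg}
(i) Suppose that $b_{jk}-\tilde b_{jk}$ is $(j,k)$-negligible for all $j,k$. Then $\A(a,b,r)$ is Fredholm if and only if $\A(a,\tilde b,r)$ is, and the indices agree.

(ii) A function $w\in L^\infty(\Pi)$ is $(j,k)$-negligible if
\begin{equation}\label{geom}
\lim_{\delta\to0}\;\esssup_{t\in\T}\int_0^1\left(|w|\,\one_{\{|a_j-a_k|<\delta\}}\right)(x,\tau_j(x,t))\,dx=0.
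\end{equation}

(iii) Let $a$ and $w$ be independent of $t$, and let $j\ne k$. Then $w$ is $(j,k)$-negligible if and only if
\begin{equation}\label{raj}
\kappa_s:=\int_0^1|w(x)|\,e^{is(\al_j(x)-\al_k(x))}\,dx\to0\quad\mbox{as }|s|\to\infty.
\end{equation}
Suppose that \eqref{raj} fails, and let $b$ have the single nonzero entry $b_{jk}=-a_j|w|$. Then there is a constant $r$ such that $\A(a,0,r)$ is bijective and $\A(a,b,r)$ is not Fredholm.
\end{thm}

Next, let only $a$ be independent of $t$. Denote by $\Omega$ the set of limit points, as $|s|\to\infty$, of
$$
\om_s:=\left(z_s,\left[e^{is(\al_j-\al_k)}\right]_{j,k=1}^n\right)\in\U^n\times L^\infty((0,1);\C^{n\times n}),
$$
where $L^\infty$ carries the weak$^*$ topology. To $\om=(z,\chi)\in\Omega$ we attach the {\it limit problem} $\A_\om$. It arises from $\A$ on replacing $b_{jk}$ by $\chi_{jk}b^\sharp_{jk}$ and $r^1_{jk}$ by $z_j^{-1}r^1_{jk}z_k$.

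\begin{thm}\label{thm:lim}
Let $a$ be independent of $t$.

(i) Suppose that $r$ is continuous and that $b^\sharp(x,\cdot)$ is continuous for almost all $x$. Then $\A(a,b,r)$ is Fredholm if and only if $\A_\om$ is bijective for every $\om\in\Omega$.

(ii) Suppose instead that $b^\sharp=b^0$. Then $\A(a,b,r)$ is Fredholm if and only if $\A(a,b^0,r)$ is bijective.

In both cases the index, when it exists, is zero.
\end{thm}

For time-dependent speeds the Fredholm alternative breaks down.

\begin{thm}\label{thm:ind}
(i) For every $N\in\N$ there are real analytic $a$ and constant $b,r$, with $n=3$ and $b^\sharp=0$ almost everywhere, such that $\A(a,0,r)$ is bijective, while $\A(a,b,r)$ is surjective and has a kernel of dimension $2N$.

(ii) Every integer is the index of a Fredholm operator $\A(a,0,r)$ with Lipschitz continuous $a$ and $\inf|a_j-a_k|>0$ for $j\ne k$.

In both cases $a_j>0$ for $j\le m$ and $a_j<0$ for $j>m$.
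\end{thm}

The last result deals with perturbations of autonomous data, measured in $L^\infty$. For measurable $\theta:(0,1)\to\R^n$ let $\Psi_\theta$ solve
$$
\Psi_\theta'=-e^{i\theta}q^\sharp e^{-i\theta}\Psi_\theta,\qquad\Psi_\theta(0)=I.
$$
Let $\M$ be the closure of the bounded set of all matrices $z\Psi_\theta(1)$ with $z\in\U^n$.

\begin{thm}\label{thm:smooth}
Let the data be autonomous and $\ga\ge0$. The following assertions are equivalent.

(i) $\A(a,b,r)$ is injective, and
\begin{equation}\label{robust}
\det(M_0+M_1\Phi)\ne0\quad\mbox{for all }\Phi\in\M.
\end{equation}

(ii) $\A(\tilde a,b,r)$ is bijective for all autonomous $\tilde a$ near $a$, and for each $f\in W^\ga$ the map $\tilde a\mapsto\A(\tilde a,b,r)^{-1}f\in W^\ga$ is continuous at $a$.

(iii) $\A(\tilde a,\tilde b,\tilde r)$ is bijective for all autonomous data in a neighborhood ${\cal O}$ of $(a,b,r)$, and the map
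$$
(\tilde a,\tilde b,\tilde r,f)\in{\cal O}\times W^\ga\mapsto\A(\tilde a,\tilde b,\tilde r)^{-1}f\in C\left([0,1];H^{\ga-k}(\T;\C^n)\right)
$$
is $C^k$-smooth for every integer $0\le k\le\ga$.

If $b^\sharp=b^0$, then \eqref{robust} means that $\det(I-R(z))\ne0$ for all $z\in\U^n$.
\end{thm}

The closest earlier work is \cite{KR12}. Theorem \ref{thm:aut} removes \eqref{struct} from its Fredholm theorem, as well as the Lipschitz continuity of $a$ used there to describe the image. It also shows that \eqref{cond} is necessary in that setting, and it gives the $s$-independent form of \eqref{cond} left open in \cite[Remark 1.6]{KR12}. The smooth dependence result \cite[Theorem 1.4]{KR12} assumes strict hyperbolicity, $BV$ coefficients and small reflections, keeps $r$ fixed, and loses $k+1$ derivatives instead of $k$.

Nonautonomous problems were treated in spaces of continuous functions by Kmit and Recke \cite{KR16} and, for more general boundary operators, by Kmit and Klyuchnyk \cite{KK}. Both papers assume a $C^1$ version of \eqref{struct} and a condition that makes the decoupled problem bijective. Remark \ref{rem:C} carries our reduction over to that setting. Higher regularity for strictly hyperbolic systems is studied in \cite{KR26}.

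That only couplings between equal speeds survive at high frequencies is known, under more restrictive assumptions on the speeds, in stability theory \cite{AB,Neves} and in spectral theory \cite{LM}. For $b^\sharp=b^0$, condition \eqref{robust} is an analog of the Hale--Silkowski criterion for difference equations \cite[Chapter 9]{HVL}. Our external tools are a domination theorem of Dodds and Fremlin \cite{DF}, two theorems on limit operators \cite{LS,RRR}, and the monotone expanders of Bourgain and Yehudayoff \cite{BY}. Each is stated where it is used.

The paper is organized as follows. Subsection \ref{sec:rem} discusses the hypotheses. In Section \ref{sec:red} we reduce the problem to the boundary. Theorems \ref{thm:aut}--\ref{thm:smooth} are proved, in this order, in Sections \ref{sec:aut}--\ref{sec:smooth}.

\subsection{Some comments}\label{sec:rem}

\begin{rem}\label{rem:geom}{\bf about condition \eqref{geom}:}
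{\rm It holds in each of the following cases.

(a) $|w|\le C|a_j-a_k|$. This covers the structural conditions of \cite{KK,KR12,KR16}.

(b) $a$ does not depend on $t$, and $w=0$ a.e.\ on $E_{jk}$. Indeed, the measure of $\{x:0<|a_j-a_k|<\delta\}$ tends to zero.

(c) $a$ and $w$ are continuous, and along every $j$-th characteristic $w$ vanishes at almost all points of $E_{jk}$. To see this, replace the indicator in \eqref{geom} by $(2-|a_j-a_k|/\delta)_+$ and apply Dini's theorem.}
\end{rem}

\begin{rem}{\bf about coinciding speeds:}
{\rm If the data are autonomous and all speeds are equal, then $|\Delta_s|$ does not depend on $s$. So $\A$ is Fredholm exactly when the stationary problem is uniquely solvable. This explains the counterexample in \cite{KR12} to the Fredholm property without \eqref{struct}.

On the other hand, two speeds can agree on a set of positive measure while every coupling between them is negligible. Let $\sigma$ be a singular probability measure on $[0,1]$ whose Fourier coefficients tend to zero (see \cite{Lyons}). Let $\phi$ be the inverse function of $y\mapsto(y+\sigma[0,y])/2$. Then $\phi$ is Lipschitz, $\phi'=0$ on a set of measure $1/2$, and $\phi$ maps $dx$ to $(dy+d\sigma)/2$. For $\la_1=1+\phi'$ and $\la_2=1$, \eqref{raj} holds with $w=1$. By Lemma \ref{lem:DF} every bounded $w$ is then $(1,2)$-negligible.}
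\end{rem}

\begin{rem}{\bf about condition \eqref{robust}:}
{\rm For $b^\sharp=b^0$ it follows from
$$
\sum_{j,k=m+1}^n\Big(\sum_{l=1}^me^{\beta_j-\beta_l}|r^1_{jl}r^0_{lk}|\Big)^2<1,
$$
because then $\|R(z)\|<1$ on $\U^n$. In the preprint version of \cite{KR12} the sum over $l$ stands outside the square. For $m\ge2$ that does not suffice. For instance, if $m=2$, $n=3$, $b=0$, $r^0_{13}=r^0_{23}=1$ and $r^1_{31}=r^1_{32}=3/5$, then $\det(I-R(z))=1-3(z_1+z_2)/(5z_3)$ has zeros on $\U^3$.}
\end{rem}

\begin{rem}{\bf about the loss of derivatives:}
{\rm The exponent $\ga-k$ in Theorem \ref{thm:smooth} is optimal. Take $b=0$, $r=0$, a constant $\la_1$, and $f_1=g(t-x)$ with $g\in H^\ga(\T)$. Then $u_1=\la_1\int_0^xg(t-y-\la_1(x-y))\,dy$. Its $k$-th derivative with respect to $\la_1$ at $\la_1=1$ is $(-1)^kx^{k+1}g^{(k)}(t-x)/(k+1)$ plus a smoother term.}
\end{rem}

\begin{rem}{\bf about what remains open:}
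{\rm For time-dependent speeds we reduce the Fredholm property to that of a boundary operator, and under \eqref{geom} to that of the decoupled problem. We do not obtain a criterion as explicit as \eqref{crit}. We also do not know whether a nonzero index is possible when the system is strictly hyperbolic and all its coefficients are smooth.}
\end{rem}

\section{Reduction to the boundary and auxiliary results}\label{sec:red}

Let $Q(x)$, $0<x<1$, be a bounded, strongly measurable family of operators on a Banach space. Its {\it fundamental solution} $\Psi$ is defined by $\Psi'=-Q\Psi$, $\Psi(0)=I$, in the strong sense. It is the sum of the usual series of iterated integrals. Both $\Psi$ and $\Psi^{-1}$ are bounded and Lipschitz continuous in the operator norm, with constants depending only on $\sup\|Q(x)\|$.

Put $X:=L^2(\T;\C^n)$ and $\ell:=\max_j\|\pa_t\la_j\|_\infty$. The maps $\tau_j(x,\cdot)$ commute with the shift by $2\pi$. By Gronwall's inequality their difference quotients lie in $[e^{-\ell},e^\ell]$. Hence the operators
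$$
(S(x)v)_j:=v_j\circ\tau_j(x,\cdot)^{-1}
$$
and their inverses are uniformly bounded on $X$. By definition, $V^0$ consists of the functions $u=Sv$ with $v\in H^1((0,1);X)$ that satisfy \eqref{bc}. The equation $\A u=f$ becomes $v'+Qv=S^{-1}\la f$, where
\begin{equation}\label{Q}
(Q(x)v)_j(t):=\sum_{k=1}^nq_{jk}(x,\tau_j(x,t))\,v_k(\psi_{jk}(x,t)).
\end{equation}
With $\Psi$ the fundamental solution for \eqref{Q}, we define the {\it boundary operator}
$$
D=D(a,b,r):=M_0+M_1S(1)\Psi(1):X\to X.
$$
In the next lemma $b$ and $r$ may be complex.

\begin{lemma}\label{lem:red}
The operators $\A:V^0\to W^0$ and $D$ have kernels of equal dimension and images of equal codimension. The image of $\A$ is closed if and only if that of $D$ is.
\end{lemma}

\begin{proof}
The solutions of $v'+Qv=S^{-1}\la f$ are $v(x)=\Psi(x)\big(v_0+\int_0^x\Psi^{-1}S^{-1}\la f\,dy\big)$ with $v_0\in X$. The function $u=Sv$ satisfies \eqref{bc} if and only if
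\begin{equation}\label{G}
Dv_0+Gf=0,\qquad Gf:=M_1S(1)\Psi(1)\int_0^1\Psi^{-1}S^{-1}\la f\,dx.
\end{equation}
So the kernels are isomorphic, and $\im\A=G^{-1}(\im D)$.

The image of $G$ is $\im M_1$, which consists of all elements of $X$ whose first $m$ components vanish. The first $m$ components of $Dv_0$ are those of $M_0v_0$, so they can be prescribed. Hence $(f,v_0)\mapsto Gf+Dv_0$ maps $W^0\times X$ onto $X$, and $G$ induces a bijection $W^0/\im\A\to X/\im D$. This surjection is open, and the preimage of $\im D$ under it is $\im\A\times X$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\Psi,\tilde\Psi$ be the fundamental solutions for $Q,\tilde Q$.

(i) $\|\Psi(1)-\tilde\Psi(1)\|\le C\int_0^1\|Q-\tilde Q\|\,dx$, where $C$ depends only on bounds for $Q$ and $\tilde Q$.

(ii) If $\int_y^{y'}(Q-\tilde Q)\,dx$ is compact for all $y<y'$, then $\Psi(1)-\tilde\Psi(1)$ is compact.

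(iii) If $Q_\nu,\tilde Q_\nu$ are uniformly bounded matrix functions and $Q_\nu-\tilde Q_\nu\to0$ weakly$^*$, then $\Psi_\nu(1)-\tilde\Psi_\nu(1)\to0$.
\end{lemma}

\begin{proof}
Differentiation of $\Psi^{-1}\tilde\Psi$ gives
$$
\tilde\Psi(1)-\Psi(1)=\Psi(1)\int_0^1\Psi^{-1}(Q-\tilde Q)\tilde\Psi\,dx,
$$
and (i) follows. Put $x_i:=i/N$. By Lipschitz continuity, the last integral differs in norm by at most $C/N$ from
$$
\sum_{i=1}^N\Psi(x_i)^{-1}\left(\int_{x_{i-1}}^{x_i}(Q-\tilde Q)\,dx\right)\tilde\Psi(x_i).
$$
For fixed $N$ this sum is compact in case (ii) and tends to zero in case (iii).
\end{proof}

\begin{lemma}\label{lem:high}
Let $(a^\nu,b^\nu)\to(a,b)$ in $L^\infty$ be autonomous data, and let $|s_\nu|\to\infty$. Put $\theta_\nu:=s_\nu\al^\nu$, where $\al^\nu(x):=\int_0^x(a^\nu)^{-1}dy$. Then
$$
\Phi_{s_\nu}(1;a^\nu,b^\nu)-e^{-i\theta_\nu(1)}\Psi_{\theta_\nu}(1)\to0,
$$
where $\Psi_\theta$ is formed with the matrix $q^\sharp$ of the limit data. In particular,
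\begin{equation}\label{asymp}
\Delta_s(a,b,r)-\Delta_s(a,b^\sharp,r)\to0\quad\mbox{as }|s|\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j,k$ and put $\phi:=\al_j-\al_k$, $\phi_\nu:=\al_j^\nu-\al_k^\nu$. We claim that
\begin{equation}\label{RL}
\int_0^1we^{is_\nu\phi_\nu}dx\to0\quad\mbox{for all } w\in L^1(0,1)\mbox{ with } w=0\mbox{ a.e.\ on }E_{jk}.
\end{equation}
For $w=\phi'\one_{[y,y']}$ the integral is at most $\|\phi'-\phi_\nu'\|_{L^1}+2/|s_\nu|$ in modulus. If $g\in L^\infty$ annihilates all these functions, then $g\phi'=0$ a.e., so $g=0$ a.e.\ outside $E_{jk}$. Hence these functions span a dense subspace of the space of admissible $w$, and \eqref{RL} follows.

Now $e^{i\theta_\nu}\Phi_{s_\nu}(\cdot\,;a^\nu,b^\nu)$ is the fundamental solution for $e^{i\theta_\nu}q^\nu e^{-i\theta_\nu}$, where $q^\nu:=(a^\nu)^{-1}b^\nu\to q$. By \eqref{RL}, $e^{i\theta_\nu}(q^\nu-q^\sharp)e^{-i\theta_\nu}\to0$ weakly$^*$. Lemma \ref{lem:comp}(iii) gives the first assertion. For a constant sequence of data we get \eqref{asymp}, since $e^{-is\al(1)}\Psi_{s\al}(1)=\Phi_s(1;a,b^\sharp)$.
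\end{proof}

The same substitution shows that $\Phi_s(x)^{\pm1}$ is bounded uniformly in $s$ and $x$, and locally uniformly in the data.

\section{Fredholm criterion (proof of Theorem \ref{thm:aut})}\label{sec:aut}

The Fourier multiplier $(1+s^2)^{\ga/2}$ maps $V^\ga$ onto $V^0$ and $W^\ga$ onto $W^0$ isomorphically, and it commutes with $\A$. So it suffices to consider $\ga=0$. For $\xi\in\C^n$ we have
$$
D(\xi e^{ist})=(D_s\xi)e^{ist},\qquad D_s:=M_0+M_1\Phi_s(1).
$$
The matrices $D_s$ are uniformly bounded. Hence the least singular value $\sigma_s$ of $D_s$ satisfies $\sigma_s^n\le|\Delta_s(a,b,r)|\le C\sigma_s$. By \eqref{asymp}, condition \eqref{crit} is equivalent to $\liminf\sigma_s>0$.

If this holds, $D$ is the direct sum of an invertible operator and an operator on a finite-dimensional space. So it is Fredholm of index zero. If it fails, each of $D$ and $D^*$ tends to zero along some orthonormal sequence, so $D$ is not semi-Fredholm. Lemma \ref{lem:red} now gives (i) and the value of the index.

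Suppose \eqref{crit}. The kernel of $\A$ is spanned by the functions $\Phi_s(x)\xi e^{ist}$ with $\xi\in\ker D_s$, and only finitely many $s$ contribute. Consider the $s$-th Fourier coefficient $w^s$ of $w$ in \eqref{adj}. Its differential equation is $(w^s)'=(is\la+q)^*w^s$, which says that $\Phi_s^*w^s$ is constant. Its boundary conditions say that
$$
w^s(0)=-M_0^*\eta,\qquad w^s(1)=M_1^*\eta
$$
for some $\eta\in\C^n$, which is then unique. So the solutions $w^s$ correspond bijectively to the vectors $\eta\in\ker D_s^*$. For such a pair, \eqref{G} gives
$$
\langle(Gf)^s,\eta\rangle=\int_0^1\langle\la f^s,w^s\rangle\,dx=\int_0^1\langle f^s,u^s\rangle\,dx.
$$
Since $\im\A=G^{-1}\big((\ker D^*)^\perp\big)$ and $\dim\ker D_s^*=\dim\ker D_s$, assertion (ii) follows.

For the diagonal matrix $b^0$ we have $\Phi_s(1)=z_se^{-\beta}$. Taking the Schur complement, we get
\begin{equation}\label{schur}
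\det(M_0+M_1ze^{-\beta})=\det(I-R(z))\prod_{j>m}z_je^{-\beta_j}\quad\mbox{for all } z\in\U^n.
\end{equation}
By Kronecker's theorem, $\Gamma$ is the closure of $\{z_s:s\in\Z\}$, and each of its points is a limit point of $z_s$ as $|s|\to\infty$. Hence both the infimum and the lower limit of $|\det(I-R(z_s))|$ equal $\min_\Gamma|\det(I-R(z))|$. This proves (iii).

\section{Negligible couplings (proof of Theorem \ref{thm:neg})}\label{sec:neg}

Fix $j,k$ and write $\psi:=\psi_{jk}$. This function is Lipschitz continuous in $(x,t)$. For $h\in L^\infty(\Pi)$ put
$$
(T[h]v)(t):=\int_0^1h(x,t)v(\psi(x,t))\,dx,\qquad \|h\|_*:=\esssup_t\int_0^1|h(x,t)|\,dx.
$$
The Cauchy--Schwarz inequality and the substitution $t\mapsto\psi(x,t)$ give, for the operator norm on $L^2(\T)$,
\begin{equation}\label{Tnorm}
\|T[h]\|^2\le e^{2\ell}\|h\|_\infty\|h\|_*.
\end{equation}
We write $w^*(x,t):=w(x,\tau_j(x,t))$, so that \eqref{K} is the operator $T[|w^*|]$.

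\begin{lemma}\label{lem:DF}
If $|h|\le Ch_0$ and $T[h_0]$ is compact, then $T[h]$ is compact.
\end{lemma}

\begin{proof}
The theorem of Dodds and Fremlin \cite{DF} states that if $B$ and $A-B$ are positivity preserving operators on $L^2$ and $A$ is compact, then $B$ is compact. Apply it to the positive and negative parts of the real and imaginary parts of $h$.
\end{proof}

We can now prove (i). Let $Q,\tilde Q$ be given by \eqref{Q} for $b,\tilde b$. The $(j,k)$ entry of $\int_y^{y'}(Q-\tilde Q)\,dx$ is $T[h]$ with $|h|\le C|(b_{jk}-\tilde b_{jk})^*|$, so it is compact. By Lemma \ref{lem:comp}(ii), $D(a,b,r)-D(a,\tilde b,r)$ is compact. It remains to apply Lemma \ref{lem:red}.

For (ii) we put $\mu:=(\la_j-\la_k)^*$.

\begin{lemma}\label{lem:mu}
The operator $T[\mu^2]$ is compact.
\end{lemma}

\begin{proof}
Fix $(x,t)$ and put $\sigma:=\psi(x,t)$. Since $\tau_k(x,\sigma)=\tau_j(x,t)$ and $\la_k$ is Lipschitz in $t$, we have
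\begin{align*}
\tau_k(x+\eps,\psi(x+\eps,t))-\tau_k(x+\eps,\sigma)&=\tau_j(x+\eps,t)-\tau_k(x+\eps,\sigma)\\
&=\int_x^{x+\eps}\mu(y,t)\,dy+O(\eps^2).
\end{align*}
The left-hand side equals $\psi(x+\eps,t)-\psi(x,t)$ times a number in $[e^{-\ell},e^\ell]$. Therefore, almost everywhere,
\begin{equation}\label{psix}
\pa_x\psi=\rho\mu\quad\mbox{with }\; e^{-\ell}\le\rho\le e^\ell.
\end{equation}
Thus $\mu^2\le e^\ell\mu\,\pa_x\psi$. By Lemma \ref{lem:DF} it suffices to show that $T[\mu\,\pa_x\psi]$ is compact.

For $c\in L^\infty(\T)$ and $y<y'$, the change of variables formula gives
\begin{equation}\label{exact}
\left(T[c\,\one_{[y,y']}\pa_x\psi]v\right)(t)=c(t)\int_{\psi(y,t)}^{\psi(y',t)}v(\sigma)\,d\sigma.
\end{equation}
This operator has a bounded kernel, so it is compact. Let $\mu_N(\cdot,t)$ be the step function formed by the means of $\mu(\cdot,t)$ over $N$ equal subintervals of $(0,1)$. By \eqref{exact}, $T[\mu_N\pa_x\psi]$ is compact. The map $t\in\T\mapsto\mu(\cdot,t)\in L^1(0,1)$ is continuous and so has compact range. Hence $\|\mu_N-\mu\|_*\to0$. By \eqref{Tnorm}, $T[\mu_N\pa_x\psi]\to T[\mu\,\pa_x\psi]$ in norm.
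\end{proof}

Suppose \eqref{geom}. Write $|w^*|=h_1+h_2$, where $h_1$ is the part on which $|a_j-a_k|^*<\delta$. By \eqref{Tnorm}, $\|T[h_1]\|\to0$ as $\delta\to0$. For fixed $\delta$ we have $h_2\le C_\delta\mu^2$, so $T[h_2]$ is compact by Lemmas \ref{lem:DF} and \ref{lem:mu}. This proves (ii).

In the situation of (iii) we have $\psi=t+\al_j(x)-\al_k(x)$. So \eqref{K} is the Fourier multiplier $(\kappa_s)$, which is compact exactly when \eqref{raj} holds.

Suppose that \eqref{raj} fails, and put $\phi:=\al_j-\al_k$. We choose distinct integers $p_\nu$ such that $\inf|\kappa_{p_\nu}|>0$, $z_{p_\nu}$ converges, and $e^{ip_\nu\phi}$ converges weakly in $L^2(|w|dx)$ to some $\chi$. Then $\chi\ne0$, and
$$
\lim_{\nu'\to\infty}\lim_{\nu\to\infty}\kappa_{p_\nu-p_{\nu'}}=\int_0^1|\chi|^2|w|\,dx=:\kappa>0.
$$
Hence there is a sequence of differences $s=p_\nu-p_{\nu'}$ along which $|s|\to\infty$, $z_s\to I$ and $\kappa_s\to\kappa$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$. For the matrix $b$ in (iii) we have $\Phi_s(1)=z_s(I+\kappa_se_je_k^T)$. Along our sequence this tends to $\Phi:=I+\kappa e_je_k^T$. We choose the nonzero reflection coefficients and a vector $\xi$ as follows:
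$$
\begin{array}{lll}
k\le m<j:& r^0_{kj}=-1/\kappa,&\xi=e_k-\kappa e_j,\\
j\le m<k:& r^1_{kj}=1/\kappa,&\xi=e_k,\\
j,k\le m:& r^0_{kn}=1,\;\;r^1_{nj}=1/\kappa,&\xi=e_k+e_n,\\
j,k>m:& r^0_{1j}=-1/\kappa,\;\;r^1_{k1}=1,&\xi=e_1+e_k-\kappa e_j.
\end{array}
$$
In each case $(M_0+M_1\Phi)\xi=0$. So $\liminf|\Delta_s(a,b,r)|=0$, and $\A(a,b,r)$ is not Fredholm by \eqref{asymp} and Theorem \ref{thm:aut}. Also, $R(z)^2=0$ in each case. So $|\Delta_s(a,0,r)|=1$ for all $s$ by \eqref{schur}, and $\A(a,0,r)$ is bijective. Theorem \ref{thm:neg} is proved.

\begin{rem}\label{rem:C}{\bf about continuous solutions:}
{\rm Let $a,\pa_ta,b,r$ be continuous, and let $w=b_{jk}$ satisfy \eqref{geom} for all $j\ne k$. Then, for continuous $f$ and continuous solutions in the sense of \cite{KR16}, the problem is again Fredholm if and only if the decoupled problem is, and the indices agree.

Indeed, Lemma \ref{lem:red} holds with the same proof for $X=C(\T;\C^n)$, $f\in C([0,1];X)$ and $v\in C^1([0,1];X)$. By Lemma \ref{lem:comp}(ii) it remains to show that $T[h\one_{[y,y']}]$ is compact on $C(\T)$ for $h:=q_{jk}^*$. On this space the norm of $T[\,\cdot\,]$ is at most $\|\cdot\|_*$. The function $h_\eps:=h\,\pa_x\psi/((\pa_x\psi)^2+\eps)$ is continuous, and $\|h-h_\eps\pa_x\psi\|_*\to0$ as $\eps\to0$ by \eqref{geom} and \eqref{psix}. Each $h_\eps$ is a uniform limit of step functions in $x$ with values in $C(\T)$. For continuous $c$ the operators \eqref{exact} are compact by the Arzel\`a--Ascoli theorem, and the claim follows.}
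\end{rem}

\section{Limit problems (proof of Theorem \ref{thm:lim})}\label{sec:lim}

By Theorem \ref{thm:neg} and Remark \ref{rem:geom}(b) we may assume that $b=b^\sharp$. For $\om=(z,\chi)$ let $Q[\chi]$ have the entries $\chi_{jk}Q_{jk}$. Let $\Psi[\chi]$ be its fundamental solution, and put
$$
D_\om:=M_0+M_1zS(1)\Psi[\chi](1).
$$
The boundary operator of $\A_\om$ arises from $D_\om$ on dividing the $j$-th row by $z_j$ for $j>m$. So $\A_\om$ is bijective if and only if $D_\om$ is. Since $S(x)$ translates the $j$-th component by $\al_j(x)$, we have
\begin{equation}\label{conj}
e^{-ist}De^{ist}=D_{\om_s}\quad\mbox{for all } s\in\Z.
\end{equation}

We begin with (ii), using a recurrence argument that is standard for functional operators (cf.\ \cite{AL}). Here $Q$ is diagonal, so $D_{\om_s}=M_0+M_1z_sS(1)\Psi(1)$. Choose $s_\nu\to\infty$ with $z_{s_\nu}\to I$. Then $e^{-is_\nu t}De^{is_\nu t}\to D$ in norm. If $Dv=0$ and $\|v\|=1$, then the unit vectors $e^{is_\nu t}v$ tend to zero weakly, and their images under $D$ tend to zero in norm. This is impossible for a Fredholm operator. The same applies to $D^*$. So $D$ is Fredholm only if it is bijective, and (ii) follows.

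For (i) we identify $X$ with $\ell^2(\Z;\C^n)$ by Fourier series. An operator $A$ on this space is {\it band-dominated} if it is a norm limit of bounded band matrices. An operator $B$ is a {\it limit operator} of $A$ at $\pm\infty$ if, for some sequence $s_\nu\to\pm\infty$, the operators $e^{-is_\nu t}Ae^{is_\nu t}$ and their adjoints converge strongly to $B$ and $B^*$. For band-dominated $A$, every sequence tending to $\pm\infty$ has a subsequence that defines a limit operator. We use two further facts about such $A$.

\medskip
(a) $A$ is Fredholm if and only if all its limit operators are invertible \cite{LS}.

\medskip
(b) Let $P$ be the projection onto the modes $s\ge0$, and put
$$
\ind_+A:=\ind(PAP+I-P),\qquad\ind_-A:=\ind(P+(I-P)A(I-P)).
$$
If $A$ is Fredholm, then $\ind A=\ind_+A+\ind_-A$, and $\ind_\pm A=\ind_\pm B$ for every limit operator $B$ at $\pm\infty$ \cite{RRR}. This is proved there for $n=1$. The general case follows by the renumbering $(s,j)\mapsto ns+j$.

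\begin{lemma}\label{lem:limop}
Under the assumptions of (i), $D$ is band-dominated. Its limit operators at $\pm\infty$ are the operators $D_\om$ with $\om\in\Omega_\pm$, where $\Omega_\pm$ is the set of limit points of $\om_s$ as $s\to\pm\infty$.
\end{lemma}

\begin{proof}
The Fej\'er means in $t$ of $r$ converge uniformly. Those of $q$ are uniformly bounded and converge in $L^1((0,1);C(\T))$. By Lemma \ref{lem:comp}(i), for the first assertion we may therefore assume that $q$ and $r$ are trigonometric polynomials in $t$. Then every term of the norm convergent series for $\Psi(1)$ is a band matrix, and so are $M_0$, $M_1$ and $S(1)$.

The $\om_s$ lie in a compact metrizable set. In view of \eqref{conj}, it remains to show that $\om^\nu\to\om$ in this set implies $D_{\om^\nu}\to D_\om$ strongly. For $v\in X$ the function $y_\nu:=(\Psi[\chi^\nu]-\Psi[\chi])v$ satisfies
$$
y_\nu(x)=-\int_0^xQ[\chi^\nu]y_\nu\,dx'-\int_0^x(Q[\chi^\nu]-Q[\chi])\Psi[\chi]v\,dx'.
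$$
The last integral is a sum of terms $\int_0^x(\chi^\nu_{jk}-\chi_{jk})F_{jk}\,dx'$ with fixed $F_{jk}\in L^1((0,1);X)$. Approximating $F_{jk}$ by simple functions, we see that it tends to zero in $X$ for every $x$, and it is uniformly bounded. Gronwall's inequality and dominated convergence give $y_\nu(1)\to0$.
\end{proof}

The criterion in (i) now follows from (a) and Lemma \ref{lem:red}. To find the index we show that $\Omega_+\cap\Omega_-\ne\emptyset$. Entrywise multiplication is commutative and separately continuous, and $\om_s\om_{s'}=\om_{s+s'}$. So the nonempty closed sets $\Omega_\pm$ are invariant under multiplication by each $\om_s$, and hence by each element of $\Omega$. If $\om_\pm\in\Omega_\pm$, it follows that $\om:=\om_+\om_-\in\Omega_+\cap\Omega_-$. When $D$ is Fredholm, $D_\om$ is invertible, and (b) gives
$$
\ind D=\ind_+D_\om+\ind_-D_\om=\ind D_\om=0.
$$

\section{Nonzero index (proof of Theorem \ref{thm:ind})}\label{sec:ind}

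\subsection{Analytic coefficients}

Take $n=3$, $m=2$, and
$$
\la_1=\pi-\frac1N\sin N(t-\pi x),\qquad\la_2=\pi,\qquad\la_3=-\pi.
$$
The only other nonzero coefficients are $b_{21}=-1/\pi$ and $r^0_{13}=r^1_{32}=1$. The set $E_{21}$ has measure zero. Let $g_x$ be the flow of the equation $dg/dx=N^{-1}\sin Ng$. Then $\tau_1=\pi x+g_{-x}(t)$, $\tau_2=t+\pi x$, $\tau_3=t-\pi x$, and $\psi_{21}=g_x(t)$. Hence
$$
Dv=\big(v_1-v_3,\;v_2,\;(v_3-v_2-Kv_1)(\cdot-\pi)\big),\qquad Kv:=\int_0^1v\circ g_x\,dx.
$$
For $b=0$ the term with $K$ is absent, and $D$ is bijective. By Lemma \ref{lem:red} it remains to show that $I-K$ is surjective on $L^2(\T)$ and has a kernel of dimension $2N$.

The zeros of $\sin Nt$ divide $\T$ into $2N$ intervals, each invariant under the flow. On each of them we use the coordinate $y=\log|\tan(Nt/2)|\in\R$. Then $g_x$ becomes $y\mapsto y+x$, and $|dt|=dy/(N\cosh y)$. So $I-K$ is similar to the direct sum of $2N$ copies of the operator
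$$
(Av)(y):=v(y)-\int_0^1v(y+x)\,dx\quad\mbox{on}\quad Y:=L^2(\R,e^{-|y|}dy).
$$
Assertion (i) thus follows from the next lemma, which is a computation of Wiener--Hopf type.

\begin{lemma}
$A$ maps $Y$ onto $Y$, and its kernel consists of the constants.
\end{lemma}

\begin{proof}
Under the transform $\hat v(\zeta)=\int v(y)e^{-\zeta y}dy$, the operator $A$ becomes multiplication by $F(\zeta):=(1+\zeta-e^\zeta)/\zeta$. In the strip $|\re\zeta|\le1/2$ we have $F(\zeta)\to1$ as $|\zeta|\to\infty$. If $e^\zeta=1+\zeta$ in this strip, then
$$
|\zeta|^2=e^{2\re\zeta}-1-2\re\zeta\le e-2<1.
$$
For $|\zeta|\le1$ the power series gives $|F(\zeta)/\zeta+1/2|\le e-5/2<1/2$. So the only zero of $F$ in the strip is a simple one at $\zeta=0$.

Let $Y_\pm:=L^2(\R,e^{\mp y}dy)\subset Y$. By Plancherel's theorem on the lines $\re\zeta=\pm1/2$, the operator $A$ is bijective on $Y_\pm$. Since $Y=Y_++Y_-$, it is surjective on $Y$.

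Let $Av=0$, and put $v_\pm:=v\one_{\{\pm y>0\}}\in Y_\pm$. Then $g:=Av_+=-Av_-$ is supported in $[-1,0]$. So $\hat g$ is entire and tends to zero at infinity in the strip. We have $\hat v_\pm=\pm\hat g/F$ on $\re\zeta=\pm1/2$. By the inversion formula and the residue theorem, $v(y)=v_+(y)+v_-(y)$ is the residue of $e^{\zeta y}\hat g(\zeta)/F(\zeta)$ at $\zeta=0$, which is a constant. Conversely, $A1=0$.
\end{proof}

\subsection{Strictly hyperbolic systems}

Let ${\cal S}$ be the set of all operators
\begin{equation}\label{shift}
Tv=\sum_{l=1}^mc_l\cdot(v\circ g_l)
\end{equation}
on $L^2(\T)$. Here $m$ is arbitrary, the $c_l\in L^\infty(\T)$ are real, and the $g_l$ are increasing bi-Lipschitz maps of $\R$ that commute with the shift by $2\pi$. This set is a real algebra, closed under taking adjoints.

Given \eqref{shift}, put $n:=m+1$, $b:=0$, $r^0_{ln}:=1$, $r^1_{nl}:=c_l$ and $\la_n:=-2\pi$. For $l\le m$ and a large integer $N$ define
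$$
\tau_l(x,t):=(1-x)t+xg_l^{-1}(t)+2\pi Nlx,\qquad\la_l(x,\tau_l(x,t)):=g_l^{-1}(t)-t+2\pi Nl.
$$
The maps $\tau_l(x,\cdot)$ are uniformly bi-Lipschitz, so $\la_l$ is Lipschitz continuous. For large $N$ the functions $\la_1,\ldots,\la_m$ are positive and have disjoint ranges. The boundary operator is
$$
Dv=\Big(v_1-v_n,\;\ldots,\;v_m-v_n,\;v_n-\sum_lc_l\cdot(v_l\circ g_l)\Big).
$$
It is Fredholm if and only if $I-T$ is, and the indices agree. Fredholm operators of a given index form an open set. So it suffices to find an operator of each index in the norm closure of ${\cal S}$.

We use the following theorem of Bourgain and Yehudayoff \cite{BY}. There exist $c>0$ and finitely many increasing bi-Lipschitz maps $h:J_h\to[0,1]$, namely restrictions of M\"obius transformations to intervals $J_h\subset[0,1]$, such that
\begin{equation}\label{exp}
\Big|\bigcup_hh(E\cap J_h)\Big|\ge(1+c)|E|\quad\mbox{for all measurable } E\subset[0,1]\mbox{ with }|E|\le\tfrac12.
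\end{equation}
The standard argument of Cheeger turns this into a spectral gap (see \cite{BIS} for related results).

\begin{lemma}\label{lem:gap}
There is $\kappa>0$ such that for all $v\in L^2(0,1)$
$$
{\cal E}(v):=\sum_h\int_{J_h}|v\circ h-v|^2\,dy\ge\kappa\min_{\xi\in\C}\|v-\xi\|^2_{L^2}.
$$
\end{lemma}

\begin{proof}
For $|E|\le1/2$, \eqref{exp} gives $\sum_h|h(E\cap J_h)\setminus E|\ge c|E|$. The maps are Lipschitz, so $\sum_h\int_{J_h}|\one_E\circ h-\one_E|\,dy\ge c'|E|$ with some $c'>0$. Let $v\ge0$ and $|\{v>0\}|\le1/2$. We apply this bound to $E=\{v^2>\eta\}$ and integrate over $\eta>0$ to get
$$
c'\|v\|^2\le\sum_h\int_{J_h}|v^2\circ h-v^2|\,dy\le C\|v\|\,{\cal E}(v)^{1/2}.
$$
For real $v$ with median $\xi$, apply this to $(v-\xi)_\pm$ and use ${\cal E}((v-\xi)_\pm)\le{\cal E}(v)$. For complex $v$, treat the real and imaginary parts separately.
\end{proof}

For $i\ge0$ put $\pi_i(y):=2^{-i}(2+y)$ and $I_i:=\pi_i([0,1])$. The intervals $I_i\subset(0,3]$ are disjoint. Let $P$ be the orthogonal projection in $L^2(\T)$ onto the closed span of the orthonormal functions $\varphi_i:=2^{i/2}\one_{I_i}$.

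For each $h$ define $g_h:=\pi_i\circ h\circ\pi_i^{-1}$ on $\pi_i(J_h)$. Put $g_h(0):=0$ and $g_h(2\pi):=2\pi$, and interpolate affinely on the rest of $[0,2\pi]$. The gap between $\pi_{i+1}(J_h)$ and $\pi_i(J_h)$ and its image both have length comparable to $2^{-i}$. So $g_h$ is increasing and bi-Lipschitz. The operators
$$
G_hv:=\one_{\bigcup_i\pi_i(J_h)}(v\circ g_h-v),\qquad B:=\sum_hG_h^*G_h+\one_{\T\setminus\bigcup_iI_i}
$$
belong to ${\cal S}$. The operator $B$ is self-adjoint, and $BP=0$. By Lemma \ref{lem:gap},
$$
\langle Bv,v\rangle=\sum_i2^{-i}{\cal E}(v\circ\pi_i)+\int_{\T\setminus\bigcup_iI_i}|v|^2dt\ge\min\{\kappa,1\}\,\|v-Pv\|^2.
$$
Hence $(I-B/\|B\|)^\nu\to P$ in norm as $\nu\to\infty$, and $P$ lies in the closure of ${\cal S}$.

The operator $(Uv)(t):=\sqrt2\,\one_{[0,3/2]}(t)v(2t)$, $0\le t<2\pi$, belongs to ${\cal S}$, and $U\varphi_i=\varphi_{i+1}$. So for $k\ge0$ the operator $I-P+U^kP$ is an isometry whose image has codimension $k$. It has index $-k$, its adjoint has index $k$, and both lie in the closure of ${\cal S}$. This proves (ii).

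\section{Smoothness of the data-to-solution map (proof of Theorem \ref{thm:smooth})}\label{sec:smooth}

If $b^\sharp=b^0$, then $\Psi_\theta(1)=e^{-\beta}$ for all $\theta$, so the last assertion of the theorem follows from \eqref{schur}. Assertion (iii) with $k=0$ implies (ii). We prove the other two implications.

\subsection{(i) implies (iii)}

\begin{lemma}\label{lem:unif}
Suppose (i). Then $|\Delta_s(\tilde a,\tilde b,\tilde r)|$ is bounded below by a positive constant for all $s\in\Z$ and all data in a neighborhood of $(a,b,r)$.
\end{lemma}

\begin{proof}
Otherwise $\Delta_{s_\nu}(a^\nu,b^\nu,r^\nu)\to0$ for some $s_\nu$ and some data tending to $(a,b,r)$. If $s_\nu$ has a constant subsequence $s$, then $\Delta_s(a,b,r)=0$, and $\A$ is not injective. If $|s_\nu|\to\infty$, then by Lemma \ref{lem:high} a subsequence of $\Phi_{s_\nu}(1;a^\nu,b^\nu)$ converges to an element of the compact set $\M$. This contradicts \eqref{robust}.
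\end{proof}

In this neighborhood the matrices $D_s^{-1}$ are uniformly bounded, so the operators $\A$ are bijective. We use $p=(\la,q,r)$ as the parameter. It depends $C^\infty$-smoothly on $(a,b,r)$. Define isomorphisms from $H^1((0,1);\C^n)$ onto $L^2((0,1);\C^n)\times\C^n$ by
$$
T_s(p)y:=\big(y'+(is\la+q)y,\;M_0y(0)+M_1y(1)\big).
$$
By variation of constants, $T_s(p)^{-1}$ is bounded as a map into $C([0,1];\C^n)$, uniformly in $s$ and $p$. The map $p\mapsto T_s(p)$ is affine, and its linear part $T_s'$ satisfies
$$
\|(T_s'\bar p)y\|\le C(1+|s|)\|\bar p\|\,\|y\|_\infty.
$$
The $l$-th derivative of $T_s(p)^{-1}$ is, up to sign, a sum of $l!$ products of the form $T_s^{-1}(T_s'\bar p_1)T_s^{-1}\cdots(T_s'\bar p_l)T_s^{-1}$. Hence the operators $Y_s(p):g\mapsto T_s(p)^{-1}(\la g,0)$ from $L^2$ to $C$ depend smoothly on $p$, and
\begin{equation}\label{der}
\|Y_s^{(l)}(p)\|\le C_l(1+|s|)^l\quad\mbox{for all } l\ge0.
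\end{equation}

The solution of $\A u=f$ is $u=\sum_s(Y_s(p)f^s)e^{ist}$, and each term is $C^\infty$-smooth in $(p,f)$. Let $Z:=C([0,1];H^{\ga-k}(\T;\C^n))$. Then
$$
\Big\|\sum_sy^se^{ist}\Big\|_Z^2\le C\sum_s(1+s^2)^{\ga-k}\|y^s\|_\infty^2.
$$
A derivative of order $l\le k$ of $Y_s(p)f^s$ consists of the term $Y_s^{(l)}(p)f^s$ and, if $l\ge1$, of terms $Y_s^{(l-1)}(p)\bar f^s$, where $\bar f$ is an increment of $f$. Consider any finite part of the series with $|s|>N$. By \eqref{der}, its $l$-th derivative, as a multilinear map into $Z$, has norm at most
$$
C\Big(\Big\|\sum_{|s|>N}f^se^{ist}\Big\|_{W^\ga}+\frac1N\Big).
$$
This tends to zero as $N\to\infty$, uniformly for $f$ in compact sets. So the series and its derivatives up to order $k$ converge uniformly on compact sets, and their sums are continuous. Passing to the limit in the fundamental theorem of calculus along segments, we conclude that $u$ is a $C^k$ function of $(p,f)$ with values in $Z$.

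\subsection{(ii) implies (i)}

The point is that small changes of the speeds produce arbitrary phases $\theta$.

\begin{lemma}\label{lem:phase}
For each $\Phi\in\M$ there are autonomous $a^\nu\to a$ in $L^\infty$ and integers $s_\nu$ such that $\Phi_{s_\nu}(1;a^\nu,b)\to\Phi$.
\end{lemma}

\begin{proof}
The matrices with this property form a closed set. By Lemma \ref{lem:comp}(i) we may therefore assume that $\Phi=z\Psi_\theta(1)$ with $\theta$ continuous on $[0,1]$.

Put $x_i:=i/\nu$. Let $\mu^\nu_{jk}$ be the step function formed by the means of $|\la_j-\la_k|$ over the intervals $[x_{i-1},x_i]$. It tends to $|\la_j-\la_k|$ in $L^1$, so
$$
d_\nu:=\sum_{j,k}\int_{E_{jk}}\mu^\nu_{jk}\,dx\to0.
$$
Choose positive integers $\rho_\nu\to\infty$ with $\rho_\nu^2d_\nu\to0$, and put $s_\nu:=\nu\rho_\nu^2$. We define $\la_j^\nu$ by adding to $\la_j$, on each of the short intervals $[x_i-1/(\nu\rho_\nu),x_i]$, a constant from $[0,2\pi/\rho_\nu)$. Then $a^\nu:=(\la^\nu)^{-1}\to a$ in $L^\infty$. The $i$-th constant can change $s_\nu\al_j^\nu(x_i)$ by any amount in $[0,2\pi)$. So we can choose the constants successively in such a way that $\theta_\nu:=s_\nu\al^\nu$ satisfies
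$$
e^{i\theta_\nu(x_l)}=e^{i\theta(x_l)}\;\mbox{ for }1\le l<\nu,\qquad e^{-i\theta_\nu(1)}=z.
$$

Let $x\in[x_l,x_{l+1}]$ with $l\ge1$ lie outside the short intervals. Between $x_l$ and $x$, the difference of the $j$-th and $k$-th components of $\theta_\nu$ changes by at most $\rho_\nu^2\mu^\nu_{jk}(x)$. The excluded points $x$ form a set of measure at most $1/\nu+1/\rho_\nu$. Since $\rho_\nu^2d_\nu\to0$, $\theta$ is continuous and $q^\sharp_{jk}$ vanishes outside $E_{jk}$, we get
$$
e^{i\theta_\nu}q^\sharp e^{-i\theta_\nu}\to e^{i\theta}q^\sharp e^{-i\theta}\quad\mbox{in }L^1(0,1).
$$
Lemma \ref{lem:comp}(i) gives $\Psi_{\theta_\nu}(1)\to\Psi_\theta(1)$, and Lemma \ref{lem:high} completes the proof.
\end{proof}

Suppose (ii). Then $\A(a,b,r)$ is injective. Assume that $(M_0+M_1\Phi)\xi=0$ for some $\Phi\in\M$ and some unit vector $\xi$. Take $a^\nu$ and $s_\nu$ from Lemma \ref{lem:phase}, and put $\theta_\nu:=s_\nu\al^\nu$. Then
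$$
\eta_\nu:=\left(M_0+M_1\Phi_{s_\nu}(1;a^\nu,b)\right)\xi\to0.
$$
Write $\eta_\nu=\eta_\nu'+\eta_\nu''$, where $\eta_\nu'$ contains the first $m$ components and $\eta_\nu''$ the others. Define
$$
u_\nu:=\left(\Phi_{s_\nu}(x;a^\nu,b)\xi-(1-x)e^{-i\theta_\nu(x)}\eta_\nu'-xe^{i(\theta_\nu(1)-\theta_\nu(x))}\eta_\nu''\right)e^{is_\nu t}.
$$
Since $M_0\eta_\nu'=\eta_\nu'$ and $M_1\eta_\nu''=\eta_\nu''$, the function $u_\nu$ satisfies \eqref{bc}. For large $\nu$ we have, with constants $c,C>0$,
$$
\|u_\nu\|_{W^\ga}\ge c(1+s_\nu^2)^{\ga/2},\qquad\|\A(a^\nu,b,r)u_\nu\|_{W^\ga}\le C(1+s_\nu^2)^{\ga/2}|\eta_\nu|.
$$
So the norms of $\A(a^\nu,b,r)^{-1}$ on $W^\ga$ tend to infinity. By (ii) these operators converge strongly, which contradicts the uniform boundedness principle. Hence \eqref{robust} holds, and Theorem \ref{thm:smooth} is proved.

\begin{thebibliography}{99}

\bibitem{AB} Ammar Khodja, F., Bader, A. (2001). Stabilizability of systems of one-dimensional wave equations by one internal or boundary control force. {\it SIAM J. Control Optim.} 39: 1833--1851.

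\bibitem{AL} Antonevich, A., Lebedev, A. (1994). {\it Functional Differential Equations: I. $C^*$-Theory.} Harlow: Longman.

\bibitem{BY} Bourgain, J., Yehudayoff, A. (2013). Expansion in ${\rm SL}_2(\R)$ and monotone expanders. {\it Geom. Funct. Anal.} 23: 1--41.

\bibitem{BIS} Boutonnet, R., Ioana, A., Salehi Golsefidy, A. (2017). Local spectral gap in simple Lie groups and applications. {\it Invent. Math.} 208: 715--802.

\bibitem{DF} Dodds, P. G., Fremlin, D. H. (1979). Compact operators in Banach lattices. {\it Israel J. Math.} 34: 287--320.

\bibitem{HVL} Hale, J. K., Verduyn Lunel, S. M. (1993). {\it Introduction to Functional Differential Equations.} New York: Springer.

\bibitem{KK} Kmit, I., Klyuchnyk, R. (2016). Fredholm solvability of time-periodic boundary value hyperbolic problems. {\it J. Math. Anal. Appl.} 442: 804--819. arXiv:1604.04401.

\bibitem{KR12} Kmit, I., Recke, L. (2012). Fredholmness and smooth dependence for linear time-periodic hyperbolic systems. {\it J. Differ. Equat.} 252: 1962--1986. Statement numbers refer to arXiv:1005.0689.

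\bibitem{KR16} Kmit, I., Recke, L. (2011). Periodic solutions to dissipative hyperbolic systems. I: Fredholm solvability of linear problems. arXiv:1108.2882.

\bibitem{KR26} Kmit, I., Recke, L. (2026). Higher regularity of time-periodic solutions to nonautonomous hyperbolic problems: away from resonances. arXiv:2608.30658.

\bibitem{LS} Lindner, M., Seidel, M. (2014). An affirmative answer to a core issue on limit operators. {\it J. Funct. Anal.} 267: 901--917.

\bibitem{LM} Lunyov, A. A., Malamud, M. M. (2015). On the completeness and Riesz basis property of root subspaces of boundary value problems for first order systems and applications. {\it J. Spectr. Theory} 5: 17--70.

\bibitem{Lyons} Lyons, R. (1995). Seventy years of Rajchman measures. {\it J. Fourier Anal. Appl.}, Kahane Special Issue: 363--377.

\bibitem{Neves} Neves, A. F., Ribeiro, H. de Souza, Lopes, O. (1986). On the spectrum of evolution operators generated by hyperbolic systems. {\it J. Funct. Anal.} 67: 320--344.

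\bibitem{RRR} Rabinovich, V. S., Roch, S., Roe, J. (2004). Fredholm indices of band-dominated operators. {\it Integral Equations Operator Theory} 49: 221--238.

\end{thebibliography}
\end{document}
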